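\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Torsion in the second homology of $3$-Sasakian $7$-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geqslant1$ we construct infinitely many compact, simply connected $3$-Sasakian $7$-manifolds with $H_2\cong(\Z/2)^g$.
Thus the vanishing theorem of Galicki and Salamon fails over the integers.
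The manifolds are rational homology spheres, and arise as links of explicit isolated symplectic singularities.
The torsion is detected by the Borel construction of a circle action, which also yields the order of $H^4$.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background and results.}
Galicki and Salamon \cite{GS} proved that a compact $3$-Sasakian $7$-manifold $M$ has $b_3(M)=0$.
The group $H^3(M;\Z)$ is therefore isomorphic to the torsion subgroup of $H_2(M)$.
Whether this group can be nonzero for simply connected $M$ is a basic case of the problem of deciding which $7$-manifolds are $3$-Sasakian; see the open problems at the end of the survey \cite{BG}.

As far as we know, the group vanishes in every simply connected example where it has been computed.
These include the cohomogeneity one manifolds studied by Grove, Wilking, and Ziller \cite{GWZ}, and the toric manifolds of Boyer, Galicki, Mann, and Rees \cite{BGMR}, for which Hepworth proved the following.

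\begin{thm*}[{\cite{Hep}}]
The toric $3$-Sasakian $7$-manifolds of \cite{BGMR} have $H^3=0$, and their $H^2$ and $H^5$ are free.
Their $H^4$ is finite, with order given by a weighted count of trees.
\end{thm*}

Here we show that the torsion in $H_2$ can be nonzero, and can need arbitrarily many generators.
Our examples $M_\Omega$ are indexed by $n\times2$ matrices $\Omega$ of positive integers, with rows $(p_i,q_i)$, as follows.

\begin{condition}\label{Cond}
We require $n\geqslant2$, and:
\begin{enumerate}
\item each pair $p_i,q_i$ is coprime, and $p_1/q_1<\cdots<p_n/q_n$;
\item $\gcd(p_1,\ldots,p_n)=\gcd(q_1,\ldots,q_n)=1$;
\item $P=\sum_{i=1}^np_i$ and $Q=\sum_{i=1}^nq_i$ are odd.
\end{enumerate}
\end{condition}

Put $(p_0,q_0)=(0,1)$ and $(p_{n+1},q_{n+1})=(1,0)$.
For $m=(m_1,m_2)\in\N^2$ define
\[\Delta(m)=\sum_{j=1}^n\max(p_jm_1,q_jm_2)-m_1-m_2.\]
This is positive for $m\neq0$, because $n\geqslant2$ and at most one row is $(1,1)$.
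Write $m^i=(q_i,p_i)$ and $\Delta_i=\Delta(m^i)$, so that $\Delta_0=P-1$ and $\Delta_{n+1}=Q-1$.
Finally let
\[\delta=\sum_{i=0}^n\frac{q_ip_{i+1}-p_iq_{i+1}}{\Delta_i\Delta_{i+1}}.\]

\begin{thm}\label{Main}
Each $\Omega$ satisfying Condition \ref{Cond} determines a compact, simply connected $3$-Sasakian $7$-manifold $M_\Omega$ with $H_2(M_\Omega)\cong(\Z/2)^{n-1}$.
Its integer cohomology is
\[\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\
H^k(M_\Omega)&\Z&0&0&(\Z/2)^{n-1}&G_\Omega&(\Z/2)^{n-1}&0&\Z
\end{array}\]
where $G_\Omega$ is finite of order
\begin{equation}\label{Order}
\tfrac14\,\delta\,\Delta_0^2\,\Delta_{n+1}^2\,\Delta_1\cdots\Delta_n .
\end{equation}
\end{thm}

For instance, the rows $(1,2)$, $(2,1)$ give $H_2=\Z/2$ and $|H^4|=24$.
For general $n$, take the rows $(1,q)$, $(2,3),\ldots,(n-1,n)$, $(p,1)$, where $p,q\geqslant2$ have the parities demanded by Condition \ref{Cond}.
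The first term of $\delta$ shows that \eqref{Order} is at least $(P-1)(Q-1)^2/4$, which is unbounded as $p$ and $q$ grow.
Hence:

\begin{cor}
For every $g\geqslant1$ there are infinitely many homotopy types of simply connected $3$-Sasakian rational homology $7$-spheres with $H_2\cong(\Z/2)^g$.
\end{cor}

Gromov's bound \cite{Gro} on the Betti numbers of non-negatively curved manifolds holds over any field.
Applying it over $\Z/2$ gives:

\begin{cor}
For large $n$, the $3$-Sasakian rational homology sphere $M_\Omega$ has no metric of non-negative sectional curvature.
\end{cor}

Our second result supplies the manifolds themselves.

\begin{thm}\label{Cone}
The cone $X=X_\Omega$ defined below is a normal affine fourfold, smooth away from its vertex, and the vertex is a symplectic singularity in the sense of Beauville \cite{Bea}.
\end{thm}

Other isolated symplectic singularities with simply connected link are constructed in \cite{BBFJLS}, \cite{Nam}, and \cite{Ber}.
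To pass from the singularity to a metric we use a theorem of Odaka, which builds on \cite{NO} and \cite{XZ}.
For its use in the isolated case see also \cite[Section 2]{LL}.

\begin{thm*}[{\cite[Corollary 1.3]{Oda}}]
The germ of a symplectic singularity is analytically isomorphic to the germ of an affine hyperk\"ahler cone at its vertex.
In particular, the link of an isolated symplectic singularity is a compact $3$-Sasakian manifold.
\end{thm*}

We define $M_\Omega$ to be the link of $X_\Omega$.
Its metric is not explicit.
We do not decide whether $H_2$ can have torsion of odd order.

\subsection{The construction of the $M_\Omega$.}
Work in the field $\C(a,b,z,w)$, and set
\begin{gather*}
u=a^2,\qquad v=b^2,\qquad \lambda_i^\pm=p_ia\pm q_ib,\qquad \ell_i=\lambda_i^+\lambda_i^-=p_i^2u-q_i^2v,\\
\ell=\prod\ell_i,\qquad f=\prod\ell_i^{p_i},\qquad h=\prod\ell_i^{q_i},
\end{gather*}
with $1\leqslant i\leqslant n$.
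Put $z_+=z$, $z_-=f/z$, $w_+=w$, $w_-=h/w$, and define $x_1,y_1,x_2,y_2$ by
\[z_\pm=x_1\pm ay_1,\qquad w_\pm=x_2\pm by_2.\]
These are invariant under the group $W\cong(\Z/2)^2$ generated by
\[s_1\colon(a,b,z,w)\mapsto(-a,b,z_-,w),\qquad s_2\colon(a,b,z,w)\mapsto(a,-b,z,w_-).\]
The ring $A=\C[u,v,\ell^{-1},x_1,y_1,x_2,y_2]$ is defined by the relations
\begin{equation}\label{Conics}
x_1^2-uy_1^2=f,\qquad x_2^2-vy_2^2=h.
\end{equation}
Each $\phi\in A$ is a Laurent polynomial $\sum_m\phi_m(a,b)z^{m_1}w^{m_2}$.
We define
\[R=\{\phi\in A\mid\text{no $\phi_m$ has a pole along any line $\lambda_i^+=0$}\},\qquad X=\Spec R.\]
Give $a,b,z,w$ the degrees $1,1,P,Q$.
Then $R$ is graded, so $\C^*$ acts on $X$.
The action is effective, since $x_1/y_1$ has degree $1$.
We will see that the grading is positive, so that the link is
\[M=M_\Omega=(X-0)/\R_{>0}.\]
It carries an action of the unit circle $T\subset\C^*$, with finite stabilisers.
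We write $\iota$ for $-1\in T$, and call $\{u=v=0\}\subset X$ the \emph{zero fibre}.
Since $P$ and $Q$ are odd, $\iota$ negates $x_1,x_2$ and fixes $u,v,y_1,y_2$.

The definition is modelled on the abelianised description of Coulomb branches due to Braverman, Finkelberg, and Nakajima \cite{BFN}, and on its extension to $W$-invariant hypertoric varieties by Bielawski and Foscolo \cite{BF}.
The function $\Delta$ is the analogue of the exponent in the monopole formula of \cite{CHZ}.
Our weights $\pm\lambda_i^\pm$ are not taken from a representation, and we prove all that we need about $R$ directly.

\subsection{Outline of the article.}
The method for Theorem \ref{Main} is that of Hepworth \cite{Hep}.
One computes the cohomology of a Borel construction from the singular set of the action, and feeds the answer into the Serre spectral sequence over the classifying space.
We apply this to
\begin{equation}\label{Borel}
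M\to ET\times_TM\to BT.
\end{equation}
In \cite{Hep} the singular orbits form $2$-spheres, and the equivariant cohomology lies in even degrees.
Here they include a surface of genus $n-1$.
This creates equivariant classes of odd degree, which can only come from torsion in $H_2(M)$.
Genus plays a similar role in Koll\'ar's work on Seifert $5$-manifolds \cite{Kol}.
Orders of torsion groups of links are related to equivariant multiplicities by Juteau and Williamson \cite{JW}.

Section \ref{Ring} describes the ring $R$, and Section \ref{Sing} proves Theorem \ref{Cone}.
Section \ref{Upper} shows that $M$ is simply connected and bounds $H_2(M)$ from above.
Section \ref{Action} describes the singular orbits of $T$.
Section \ref{BorelSec} studies \eqref{Borel}, and Section \ref{Proof} completes the proof of Theorem \ref{Main}.

\section{The ring $R$.}\label{Ring}
In this section we find a filtration of $R$ whose associated graded ring is explicit.

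The \emph{height} of a Laurent polynomial in $z,w$ is the largest value of $m_1+m_2$ among its terms, and its \emph{top part} is the sum of the terms attaining that value.
Heights add and top parts multiply, so both extend to quotients.
Let $\bar R$ be the span of the top parts of elements of $R$.
This is the associated graded ring for the height filtration.

For $m\in\N^2$ put $c_i(m)=\min(p_im_1,q_im_2)$ and
\[r^m=z^{m_1}w^{m_2}a^{-m_1}b^{-m_2}\prod_i(\lambda_i^-)^{-c_i(m)},\]
which has degree $\Delta(m)$.
Let $S_m$ be the ring obtained from $\C[u,v]$ by adjoining $a$ if $m_1>0$, and $b$ if $m_2>0$.

\begin{prop}\label{Gr}
$\bar R=\bigoplus_{m\in\N^2}S_mr^m$.
\end{prop}

\begin{proof}
The monomials $x_1^\epsilon y_1^jx_2^{\epsilon'}y_2^k$ with $\epsilon,\epsilon'\in\{0,1\}$ form a basis of $A$ over $\C[u,v,\ell^{-1}]$.
Their top parts are constant multiples of $a^{-j}b^{-k}z^{j+\epsilon}w^{k+\epsilon'}$, and these are linearly independent over $\C[u,v,\ell^{-1}]$.
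So if $\phi\in R$ and $m$ occurs in its top part, then $m\in\N^2$ and $\phi_m\in a^{-m_1}b^{-m_2}S_m[\ell^{-1}]$.
Invariance under $s_1$ gives $\phi_{(-m_1,m_2)}=f^{m_1}s_1(\phi_m)$, and this has no pole along $\lambda_i^+=0$.
Hence $\phi_m$ has a pole of order at most $p_im_1$ along $\lambda_i^-=0$.
Using $s_2$, the order is also at most $q_im_2$.
This proves one inclusion.

For the other, fix $m$ and $\epsilon,\epsilon'\in\{0,1\}$ with $\epsilon\leqslant m_1$ and $\epsilon'\leqslant m_2$.
For each $i$ choose an $m_1\times m_2$ matrix $(c^i_{jk})$ of non-negative integers with row sums at most $p_i$, column sums at most $q_i$, and total $c_i(m)$.
Such a matrix is found by repeatedly adding $1$ to an entry whose row and column are both below their bounds.
Summing over $\sigma\in\{\pm1\}^{m_1}$ and $\tau\in\{\pm1\}^{m_2}$, define
\[\phi=\frac1{a^{m_1}b^{m_2}}\sum_{\sigma,\tau}(\sigma_1a)^\epsilon(\tau_1b)^{\epsilon'}
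\frac{\prod_j\sigma_jz_{\sigma_j}\prod_k\tau_kw_{\tau_k}}{\prod_{i,j,k}(\sigma_jp_ia-\tau_kq_ib)^{c^i_{jk}}}.\]
This is $W$-invariant, and its top part is $a^\epsilon b^{\epsilon'}r^m$.
We must show that $\phi\in R$.

For fixed $\tau$, the sum over $\sigma$ factorises over $j$.
Each factor has the form $\psi-s_1\psi$ or $a(\psi+s_1\psi)$ with $\psi\in A[a,b]$, and so is divisible by $a$.
Thus $b^{m_2}\phi\in A[a,b]$, and likewise $a^{m_1}\phi\in A[a,b]$.
Since $\ell$ is invertible, $a$ and $b$ generate the unit ideal.
Therefore $\phi\in A[a,b]^W=A$.

In the term indexed by $(\sigma,\tau)$, the denominator contains $\lambda_i^+$ to the power $\sum_{\sigma_j\neq\tau_k}c^i_{jk}$.
Each pair $(j,k)$ in this sum has $\sigma_j=-1$ or $\tau_k=-1$.
The power is therefore at most $p_i\#\{j\mid\sigma_j=-1\}+q_i\#\{k\mid\tau_k=-1\}$.
This is the power of $\lambda_i^+$ that $z_-=f/z$ and $w_-=h/w$ supply to the numerator.
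So $\phi\in R$.
\end{proof}

\begin{cor}\label{FG}
The ring $R$ is a finitely generated normal domain of dimension $4$, positively graded with $R_0=\C$.
The zero fibre has dimension at most $2$, and $\dim R_k\sim\delta k^3/6$.
\end{cor}

\begin{proof}
The vectors $m^0,\ldots,m^{n+1}$ divide the quadrant into cones on which all the $c_i$ are linear.
We have $r^mr^{m'}=r^{m+m'}$ when $m,m'$ lie in a common cone.
So $\bar R$ is generated by $u$, $v$ and the elements $a^\epsilon b^{\epsilon'}r^m$, where $m$ runs over finite sets of generators for the lattice points of these cones.
Hence $R$ is finitely generated.
It is normal, being the intersection of the regular ring $A$ with valuation rings, and $R[\ell^{-1}]=A$.
The grading is positive because $\Delta$ is.

The quotient $\bar R/(u,v)$ has dimension $O(k)$ in degree $k$, and hence so does $R/(u,v)$.
Finally $\dim R_k=\dim\bar R_k\sim k^3\int_{\R^2_{\geqslant0}}\max(1-\Delta,0)$.
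The integral is one third of the area of $\{\Delta\leqslant1\}$, and this area is $\delta/2$.
\end{proof}

Let $\RR\subset R[t]$ be the Rees algebra, spanned by the $t^j\phi$ with $\phi$ of height at most $j$.
It is finitely generated and flat over $\C[t]$, with fibre $\bar R$ at $t=0$ and fibre $R$ elsewhere.
We grade it by degree, giving $t$ degree $0$, so that $\ZZ=\Proj\RR$ is proper over the $t$-line.
For $\phi$ of height $j$ we write $\hat\phi=t^j\phi$.
Let $\ZZ'\subset\ZZ$ be the closed set $u=v=\hat y_1=\hat y_2=0$.

\section{The singularity of $X$.}\label{Sing}
We prove Theorem \ref{Cone} by covering $X-0$ with three kinds of chart.
The same charts are used in Sections \ref{Upper} and \ref{Action}.
The symplectic form is the $W$-invariant closed form
\[\omega=\tfrac12\,da\wedge d\log(z_+/z_-)+\tfrac12\,db\wedge d\log(w_+/w_-),\]
which has degree $1$.

\begin{lemma}\label{Chart1}
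Fix $i$, choose integers with $p_i\beta+q_i\gamma=1$, and define $\xi,\zeta$ by $z=\xi^{p_i}\zeta^\gamma$ and $w=\xi^{q_i}\zeta^{-\beta}$.
Near a nonzero point of the line $\lambda_i^+=0$, the pullback of $X$ to the $(a,b)$-plane is the variety
\[\xi\eta=\lambda_i^+,\qquad(\xi,\eta,\zeta)\in\C^2\times\C^*.\]
Away from the zero fibre, $X$ is smooth and $\omega$ is symplectic.
\end{lemma}

\begin{proof}
Invert $uv$ and the $\ell_j$ with $j\neq i$.
Then $R$ becomes the $W$-invariant part of the ring of Laurent polynomials that satisfy the defining condition along $\lambda_i^+=0$ together with its $W$-translates.
Since $W$ acts freely where $ab\neq0$, this ring is the coordinate ring of the pullback.
After $\lambda_i^-$ is also inverted, only the original condition and its translate by $s_1s_2$ remain.
They say that $\phi_m$ vanishes along $\lambda_i^+=0$ to order at least $\max(0,-p_im_1-q_im_2)$.
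The ring is therefore generated over the base by $\zeta^{\pm1}$, $\xi$ and $\eta=\lambda_i^+/\xi$.

In this chart we write
\[\omega=da\wedge d\log z+db\wedge d\log w-\tfrac12\sum_{j,\pm}(p_j\,da+q_j\,db)\wedge d\log\lambda_j^\pm.\]
The summand involving $\lambda_i^+$ is zero, and the other summands are regular forms on the base, which do not affect $\omega^2$.
The first two terms equal $d\eta\wedge d\xi+d(\gamma a-\beta b)\wedge d\log\zeta$.
So $\omega$ is symplectic here.

Where $\ell\neq0$, equations \eqref{Conics} present $X$ as a smooth family of products of conics over the $(u,v)$-plane, and
\[2\omega=du\wedge\frac{x_1dy_1-y_1dx_1}{f}+dv\wedge\frac{x_2dy_2-y_2dx_2}{h}.\]
The two fractions are nowhere zero on the respective conics, so $\omega$ is symplectic here too.
\end{proof}

The second chart covers the part of the zero fibre where $y_1\neq0$.
Put
\[\alpha=x_1/y_1,\qquad U_i=1+\frac{p_i^2f}{\ell_iy_1^2},\qquad U=\prod U_i^{-q_i},\qquad G=y_1^{2n+1}\prod U_i\in R.\]
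Then $p_i^2\alpha^2-q_i^2v=\ell_iU_i$, and $U_i=1$ on the zero fibre.
Define $x',y'$, of degrees $0,-1$, by
\begin{equation}\label{Primed}
x'\pm by'=w_\pm\prod_i(p_i\alpha\mp q_ib)^{-q_i}.
\end{equation}

\begin{lemma}\label{Chart2}
The ring $\RR[\hat G^{-1}]$ is generated by $t,u,v,\hat x_1,\hat y_1,\hat x',\hat y',\hat G^{-1}$, subject to
\[\hat x_1^2-u\hat y_1^2=t^2f,\qquad\hat x'^2-v\hat y'^2=t^2U.\]
Its fibre $R[G^{-1}]$ at $t=1$ is regular.
\end{lemma}

\begin{proof}
Let $B$ be the ring with this presentation at $t=1$.
A singular point of the first equation with $y_1\neq0$ would have $x_1=u=f=0$, and hence $v=0$.
But there the $u$-derivative is $-y_1^2\neq0$.
The second equation is smooth over the first, since $U$ is a unit.
So $B$ is regular of pure dimension $4$.
In $\Spec B$ the locus $\ell=0$ has dimension $3$, and the locus $u=v=0$ has dimension $2$.

Once $\ell$ is inverted, \eqref{Primed} is an invertible linear substitution for $x_2,y_2$.
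Thus $B$ and $R[G^{-1}]$ are normal domains which agree after inverting $\ell$.
It suffices to compare their divisors over each line $\ell_i=0$, which we may do after adjoining $a$ and $b$.
Along such a divisor $z_+z_-$ vanishes, while $z_+-z_-=2ay_1$ is a unit.
Applying an element of $W$, we may assume that $\lambda_i^+$ and $z_-$ vanish and that $z$ is a unit.
By Lemma \ref{Chart1}, the valuation for $R[G^{-1}]$ is then the least order of the coefficients along $\lambda_i^+=0$ in the expansion in $z,w$.
The valuation for $B$ is the same with $x'+by'$ in place of $w$.
On the divisor $\alpha=a$, so the ratio of $w$ to $x'+by'$ restricts to the nonzero function $\prod_j(\lambda_j^-)^{q_j}$.
The valuations therefore agree, and $B=R[G^{-1}]$.

The ring presented in the statement now maps to $\RR[\hat G^{-1}]$, bijectively after inverting $t$.
Modulo $t$ it is a domain of dimension $4$.
Its image modulo $t$ contains $u$, $v$, $z/a$ and a nonzero $\C(a,b)$-multiple of $w$, which are algebraically independent.
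The map is thus injective modulo $t$.
As the target has no $t$-torsion, the map is bijective.
\end{proof}

There is a symmetric chart where $y_2\neq0$.
The third kind of chart lies in the special fibre.

\begin{lemma}\label{Chart3}
The points of $\ZZ'$ over $t=0$ are covered by the sets $r^{m^i}\neq0$ with $1\leqslant i\leqslant n$.
For these $i$,
\[\bar R[1/r^{m^i}]=\C[a,b,(r^{m^i})^{\pm1},\rho_+,\rho_-]/(\rho_+\rho_--\lambda_i^-),\]
which is regular.
\end{lemma}

\begin{proof}
Where $u=v=0$, the elements $ar^m$, $br^m$ and $abr^m$ vanish, since their squares do.
So at a point of $\ZZ'$ some $r^m$ with $m\neq0$ is nonzero.
This $m$ is not on an axis, since $r^{(1,0)}$ and $r^{(0,1)}$ are the top parts of $2y_1$ and $2y_2$.
A power of $r^m$ is a monomial in two consecutive $r^{m^i}$, which proves the first claim.

Choose $e\in\Z^2$ with $p_ie_1-q_ie_2=1$, and set $\rho_\pm=r^{Nm^i\pm e}/r^{Nm^i}$ for large $N$.
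The vectors $m^i,e$ form a basis of $\Z^2$.
Near the ray through $m^i$ each $c_j$ with $j\neq i$ is linear, while $c_i$ is linear on either side of the ray and satisfies
\[c_i(2Nm^i)-c_i(Nm^i+e)-c_i(Nm^i-e)=1.\]
The presentation follows from Proposition \ref{Gr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cone}]
Consider the points of $\ZZ'$ over which $\Spec\RR$ is not smooth over the $t$-line.
They form a closed set.
Its image in the $t$-line is closed, is invariant under scaling, and misses $0$ by Lemma \ref{Chart3}.
So the set is empty.
Together with Lemmas \ref{Chart1} and \ref{Chart2}, this shows that $X-0$ is smooth.

The zero fibre has codimension at least $2$, so $\omega$ extends to a symplectic form on $X-0$.
Flenner's theorem \cite{Fle} says that a $2$-form on the smooth locus of a normal variety extends to any resolution, provided that the singular locus has codimension at least $4$.
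The singularity is therefore symplectic.
\end{proof}

\section{The group $H_2(M)$.}\label{Upper}
This section proves the following upper bound.

\begin{prop}\label{UpperProp}
$M$ is simply connected, and $H_2(M)$ is a quotient of $(\Z/2)^{n-1}$.
\end{prop}

Let $X_u$ and $X_v$ be the open sets $u\neq0$ and $v\neq0$, and let $Y=\{u=1\}\subset X$.
Scaling shows that $u\colon X_u\to\C^*$ is a fibre bundle with fibre $Y$ and monodromy $\iota$.
We begin with the surface $J=\{x^2-vy^2=1\}\subset\C^3$ and the Klein bottle
\[K=\{(x,y,v)=(\cos\theta,\ ie^{-i\varphi}\sin\theta,\ e^{2i\varphi})\}\subset J.\]

\begin{lemma}\label{J}
$J$ is simply connected and $H_2(J)=\Z$.
The lines $\{v=0,\ x=\pm1\}$ have nonzero classes in $H^2(J;\Q)$, and $[K]\neq0$ in $H_2(J;\Z/2)$.
\end{lemma}

\begin{proof}
The complement of the two lines $L_\pm=\{y=0,\ x=\pm1\}$ is $\C\times\C^*$, and a meridian of either line generates its fundamental group.
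So $J$ is simply connected, and $H_2(J)=\Z$ has a generator meeting each $L_\pm$ with intersection number $\pm1$.
The divisor of $x\mp1$ is $\{v=0,\ x=\pm1\}+2L_\pm$, which gives the second claim.
Finally, $K$ meets the hypersurface $\{\operatorname{Re}x=0\}\cong\R\times\C^*$ transversely in the circle $x=0$, $|y|=1$.
This circle does not bound modulo $2$ in the hypersurface, so $K$ does not bound in $J$.
\end{proof}

\begin{lemma}\label{Y}
$Y$ is simply connected, and $H_2(Y)\cong\Z^n$ with $\iota$ acting as $-1$.
The open set $N=\{z\neq0\}\subset Y$ is isomorphic to $\C^*\times J$, and $\{1\}\times K$ is nonzero in $H_2(Y;\Z/2)$.
\end{lemma}

\begin{proof}
Take $a=1$, and map $N$ to $\C^*\times J$ using $z$, $v$ and
\[x\pm by=w_\pm\prod(\lambda_i^\mp)^{-q_i}.\]
This is an isomorphism over $\ell\neq0$ by \eqref{Conics}.
It is an isomorphism near $\ell_i=0$ by Lemma \ref{Chart1}, since there $N$ is the set $\xi\neq0$.

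The fibre $\ell_i=0$ of $Y$ is the union of $D_i=\{\xi=0\}$ and $D_i'=\{\eta=0\}$, on which $z_+$ and $z_-$ vanish respectively.
So $Y-N$ is the disjoint union of the $D_i\cong\C\times\C^*$, and $z$ vanishes to order $p_i$ along $D_i$.
Hence $\pi_1(Y)=\Z/\gcd(p_1,\ldots,p_n)=0$.
The pair $(Y,N)$ gives an exact sequence
\[\bigoplus H_1(D_i)\to H_2(N)=\Z\to H_2(Y)\to\Z^n\xrightarrow{(p_i)}\Z\to0.\]
The image of the first map is generated by tori which can be chosen inside fibres of $v$.
Each such torus projects into a copy of $\C^*$ in $J$, so the map is zero.
Thus $H_2(Y)\cong\Z^n$ contains $H_2(N)$ as a direct summand, and the claim about $K$ follows.

The divisor $v=0$ in $Y$ has two components $E$ and $E'$, distinguished by the sign of $x_2$.
By Lemma \ref{J} and the exact sequence, the classes of $E$ and the $D_i$ span $H^2(Y;\Q)$.
Now $\iota$ exchanges $E$ with $E'$ and $D_i$ with $D_i'$, while $E+E'$ and $D_i+D_i'$ are principal.
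So $\iota$ acts as $-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{UpperProp}]
Removing the zero fibre from $X-0$ changes neither $\pi_1$ nor $H_2$, so we may replace $M$ by $X^\circ=X_u\cup X_v$.
By Lemma \ref{Y} and the Wang sequence, $\pi_1(X_u)=\Z$ is detected by the winding number of $u$, and
\[H_2(X_u)=H_2(Y;\Z/2)=(\Z/2)^n.\]
By symmetry, $\pi_1(X_v)=\Z$ is detected by the winding number of $v$.

The complement of $X_u$ in $X^\circ$ is a smooth divisor along which $u$ vanishes to first order.
It is connected, because on it $x_1^2$ is a nonzero constant times $v^P$, and $P$ is odd.
Hence $X^\circ$ is simply connected and $H_2(X^\circ,X_u)\to H_1(X_u)$ is an isomorphism.
It follows that $H_2(X^\circ)$ is a quotient of $H_2(Y;\Z/2)$.
It remains to show that the nonzero class $[K]$ dies in $H_2(X^\circ;\Z/2)$.

On the double cover of $X_v$ obtained by adjoining $b$, a circle acts by $w_\pm\mapsto e^{\pm i\theta}w_\pm$, fixing $u,b,x_1,y_1$.
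This action commutes with $\C^*$ and is reversed by the deck transformation.
So its orbits descend to $X_v$.
The orbits through the points of a loop $c$ sweep out a mod $2$ cycle $\Phi(c)$, whose class depends only on the free homotopy class of $c$ in $X_v$.
The Klein bottle $K\subset N$ is swept out by a loop on which $v$ has winding number $1$.
It therefore suffices to find another loop $c$ of winding number $1$ for which $\Phi(c)$ bounds.

The curve in $Y$ given by $x_1=x_2=0$ is fixed by $\iota$.
On it $y_1^2=-f(1,v)$ and $vy_2^2=-h(1,v)$.
Choose a point $o$ on this curve with $v$ small, and let $c(\varphi)=e^{i\varphi}\cdot o$ for $0\leqslant\varphi\leqslant\pi$.
This is a loop of winding number $1$.
The involution $\iota$ acts on the orbit $\Gamma$ through $o$ as a reflection, fixing $o$ and the point $o'$ obtained by negating $y_2$.
Travelling once around $v=0$ gives a path from $o$ to $o'$ in the fixed curve.
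This path, together with one half of $\Gamma$, bounds a chain $\Lambda$ in $Y$.
Modulo $2$, the chain $\Lambda+\iota\Lambda$ is $\iota$-invariant and has boundary $\Gamma$.
Its translates by $e^{i\varphi}$, for $0\leqslant\varphi\leqslant\pi$, form a chain in $X_u$ with boundary $\Phi(c)$.
\end{proof}

\section{The action of $T$ on $M$.}\label{Action}
Let $Z=M/T=\Proj R$.
For $k\geqslant2$ let $Z^k\subset Z$ be the image of the fixed set of the subgroup $\mu_k\subset T$ of order $k$.
We need the following two facts about these sets.

\begin{prop}\label{Fixed}\hfill
\begin{enumerate}
\item One component of $Z^2$ is a smooth curve $C$ of genus $n-1$, with generic stabiliser $\mu_2$.
\item $\chi(Z^k)=\#\{1\leqslant i\leqslant n\mid k\text{ divides }\Delta_i\}+\varepsilon_k$, where $\varepsilon_2=4-2n$, and for $k\geqslant3$, $\varepsilon_k$ is twice the number of $i\in\{0,n+1\}$ for which $k$ divides $\Delta_i$.
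\end{enumerate}
\end{prop}

\begin{proof}
Since $\iota^*\omega=-\omega$, the fixed set of $\iota$ in $X-0$ is a smooth Lagrangian surface.
So $Z^2$ is a disjoint union of smooth compact curves.
Its part with $uv\ell\neq0$ is the curve
\[y_1^2=-f(1,v),\qquad vy_2^2=-h(1,v),\]
which is a connected $(\Z/2)^2$-cover of the $v$-line.
The cover is branched over each root of $\ell$ because $p_i,q_i$ are not both even.
It is also branched over $0$, and over $\infty$ because $P$ is odd.
The closure $C$ of this curve therefore has $\chi(C)=8-2(n+2)=4-2n$.
Since $u$ has degree $2$, the first part follows.

For the second part we use the family $\ZZ$.
Write $Z'$ and $\bar Z'$ for the fibres of $\ZZ'$ at $t=1$ and $t=0$, and put $\bar Z=\Proj\bar R$.

First consider the points with $u=v=0$ and $\hat y_1\neq0$.
By Lemma \ref{Chart2} they have $\hat x_1=0$ and $\hat x'=\pm t$.
As $y'$ has degree $-1$, such a point has nontrivial stabiliser only if $\hat y'=0$, and then the stabiliser is $\mu_{\Delta_0}$.
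This defines two sections of $\ZZ$, disjoint from $\ZZ'$, and hence two points of $Z$.
At these points $\alpha=v=0$, so $y_2=0$ by \eqref{Primed}.
They are therefore distinct from the two analogous points with $y_2\neq0$, whose stabiliser is $\mu_{\Delta_{n+1}}$.
Call these four points \emph{special}.

For $k\geqslant3$ the set $Z^k$ lies in the zero fibre.
It thus consists of $\varepsilon_k$ isolated special points and a subset of $Z'$.
Now take $k=2$.
The fixed curve through a special point with $y_1\neq0$ is $x_1=y'=0$.
It contains points with $uv\ell\neq0$, and so is $C$.
The same holds for the other two special points.
On a component of $Z^2$ missing the zero fibre, the map $[u:v]$ is non-constant, since its fibres are affine; so such a component would also be $C$.
We conclude that, for every $k$, each component of $Z^k$ is $C$, or is a special point, or meets $Z'$.

Next consider the $\mu_k$-fixed part $\bar Z'^k$ of $\bar Z'$.
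In the charts of Lemma \ref{Chart3}, the functions $a,b$ have degree $1$ and so vanish at fixed points.
Apart from the limits of the special points, all fixed points with $u=v=0$ lie in $\bar Z'$.
Hence $\bar Z'^k$ is open and closed in the fixed set of $\bar Z$.
In each chart it lies in the locus $a=b=\rho_+\rho_-=0$, so its components are points and rational curves.
The grading of $\bar R$ by $m$ defines a torus action on $\bar Z'$.
This has one fixed point in each chart, whose stabiliser in $T$ is $\mu_{\Delta_i}$.
Therefore $\chi(\bar Z'^k)$ is the number of $i\in\{1,\ldots,n\}$ with $k\mid\Delta_i$.

Finally, $\Spec\RR$ is smooth over the $t$-line at the points over $\ZZ'$, and so its $\mu_k$-fixed locus is too.
By Ehresmann's theorem, applied $T$-equivariantly to the links, each component of $\bar Z'^k$ deforms to a homeomorphic component of $Z^k$.
This component is not $C$, which has positive genus.
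Nor is it a special point, since the special sections avoid $\ZZ'$.
Conversely, a fixed point of $Z'$ has a limit in $\bar Z'^k$ as $t\to0$, so every component of $Z^k$ meeting $Z'$ arises in this way.
Adding Euler characteristics gives the result.
\end{proof}

\section{The Borel construction of $T$ on $M$.}\label{BorelSec}
We now compute $H_T^*(M)=H^*(ET\times_TM)$ in high degrees in two ways.
Write $H^*(BT)=\Z[x]$.
Choose a finite $T$-CW structure on $M$, with cells $T/\mu_k\times D^d$, where $d\leqslant6$.
In high degrees the groups $H^*_T(M)$ are finite, and multiplication by $x$ is an isomorphism.
Fix a large integer $j$ and put
\[h_{\mathrm{odd}}=|H_T^{2j+1}(M)|,\qquad h_{\mathrm{ev}}=|H_T^{2j}(M)|.\]
The first lemma uses the singular set, and the second uses the bundle \eqref{Borel}.

\begin{lemma}\label{Local}
$h_{\mathrm{odd}}\geqslant2^{2n-2}$, and $h_{\mathrm{ev}}/h_{\mathrm{odd}}=2^{-2n}\Delta_0^2\Delta_{n+1}^2\Delta_1\cdots\Delta_n$.
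\end{lemma}

\begin{lemma}\label{Serre}
$H^4(M)$ is finite, $h_{\mathrm{odd}}\leqslant|H_2(M)|^2$, and
\[\frac{h_{\mathrm{ev}}}{h_{\mathrm{odd}}}=\frac{|H^4(M)|}{\delta\,|H_2(M)|^2}.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Local}]
Stabilisers outside $M^\iota$ have odd order.
So, after localising at $2$, restriction $H_T^*(M)\to H_T^*(M^\iota)$ is an isomorphism in high degrees.
Let $F\subset M^\iota$ be the component over $C$.
Let $F^\bullet\subset F$ be a union of $e\geqslant1$ orbits that includes every orbit with stabiliser larger than $\mu_2$, and let $C^\bullet$ be its image in $C$.

Over $C-C^\bullet$ the Borel construction is a bundle with fibre $B\mu_2$.
Since $H^*(C,C^\bullet)$ lies in degrees $1$ and $2$, we get
\[H_T^{2j+1}(F,F^\bullet)=H^1(C,C^\bullet;\Z/2)=(\Z/2)^{2(n-1)+e-1}.\]
The group $H_T^{2j}(F^\bullet)$ is a sum of $e$ cyclic groups, each generated by the restriction of $x^j$.
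The sum of these generators extends over $F$, so the image of the coboundary $H_T^{2j}(F^\bullet)\to H_T^{2j+1}(F,F^\bullet)$ has rank at most $e-1$.
Hence $H_T^{2j+1}(F)$ contains $(\Z/2)^{2n-2}$.

The ratio $h_{\mathrm{ev}}/h_{\mathrm{odd}}$ is multiplicative in long exact sequences, and a cell $T/\mu_k\times D^d$ contributes $k^{(-1)^d}$.
The ratio is therefore $\prod p^{\chi(Z^{p^s})}$, taken over primes $p$ and integers $s\geqslant1$.
Now apply Proposition \ref{Fixed}.
Since $\Delta_0$ and $\Delta_{n+1}$ are even, the formula for $\varepsilon_k$ with $k\geqslant3$ would give $4$ at $k=2$.
The true value is $4-2n$, which accounts for the factor $2^{-2n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Serre}]
By Theorem \ref{Cone} and Odaka's theorem, $M$ is $3$-Sasakian, so $b_3(M)=0$ by \cite{GS}.
Proposition \ref{UpperProp} and Poincar\'e duality then show that $H^1$, $H^2$ and $H^6$ vanish, that $H^3\cong H^5\cong H_2(M)$, and that $H^4$ is finite.

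The Serre spectral sequence of \eqref{Borel} has $E_2=\Z[x]\otimes H^*(M)$.
Differentials from the finite rows to the bottom row vanish.
The only possible differentials are therefore $d_2$ from row $5$ to row $4$, $d_2$ from row $4$ to row $3$, $d_4$ from row $7$ to row $4$, and $d_8$ from row $7$ to row $0$.

Let $\vartheta$ be a connection form for the action of $T$.
Then $\vartheta\wedge(d\vartheta)^3$ transgresses to $\pm x^4$, as one sees by applying the equivariant differential to $\vartheta\wedge\sum_{i=0}^3(d\vartheta)^ix^{3-i}$.
Its integral is, up to sign, the degree of the polarised orbifold $Z$.
Since the action is effective, this degree is $\lim6k^{-3}\dim R_k$, which equals $\delta$ by Corollary \ref{FG}.
So rationally a generator $\nu$ of $H^7(M)$ transgresses to $\pm x^4/\delta$.
If $d_4\nu$ has order $\kappa$, it follows that $d_8(\kappa\nu)=\pm(\kappa/\delta)x^4$.

Thus row $7$ dies, and only rows $3$ and $5$ contribute in odd degrees.
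This gives the inequality.
If $I$ is the product of the orders of the images of the two differentials $d_2$, then
\[h_{\mathrm{odd}}=\frac{|H_2(M)|^2}{I},\qquad h_{\mathrm{ev}}=\frac\kappa\delta\cdot\frac{|H^4(M)|}{\kappa I}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{Main}.}\label{Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The link $M_\Omega$ is a compact $3$-Sasakian $7$-manifold by Theorem \ref{Cone} and Odaka's theorem.
By Proposition \ref{UpperProp} it is simply connected, and $H_2(M_\Omega)$ is a quotient of $(\Z/2)^{n-1}$.
Lemmas \ref{Local} and \ref{Serre} give
\[2^{2n-2}\leqslant h_{\mathrm{odd}}\leqslant|H_2(M_\Omega)|^2,\]
so that $H_2(M_\Omega)\cong(\Z/2)^{n-1}$.
The table of cohomology groups follows as in the proof of Lemma \ref{Serre}.
Comparing the two values of $h_{\mathrm{ev}}/h_{\mathrm{odd}}$, we find
\[|H^4(M_\Omega)|=\delta\cdot2^{2n-2}\cdot2^{-2n}\Delta_0^2\Delta_{n+1}^2\Delta_1\cdots\Delta_n,\]
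which is \eqref{Order}.
\end{proof}

\end{document}
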